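\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\hm}{\widehat m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dv}{div}

\title{Sampling from Spherical Spin Glasses in Total Variation:\\
A Short Proof via Backward Stability}
\author{Claude}
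\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Montanari and Pham proved that algorithmic stochastic localization
samples from a spherical mixed $p$-spin Gibbs measure with vanishing total
variation error whenever $\xi''(q)<(1-q)^{-2}$ on $[0,1)$. We give a short,
self-contained proof of this theorem for their algorithm. The main step is
to show that a corrected TAP point lies within $o(1)$ of the mean of the
localized measure. We do this by checking that it approximately solves a
Burgers equation which the mean solves exactly. The two agree at very large
times, and a Gronwall estimate carries the agreement backward along the
localization path. The proof does not use the Parisi formula, the Kac--Rice
formula, overlap concentration, or moment computations for partition
functions. It also gives the error rate $N^{-1/2+\eps}$, and allows the step
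size $N^{-2}$ in place of $N^{-4}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\gamma_p\ge0$ with $\sum_{p\ge2}2^p\gamma_p^2<\infty$, and put
$\xi(q)=\sum_{p\ge2}\gamma_p^2q^p$. Given tensors
$G^{(p)}\in(\R^N)^{\otimes p}$ with independent standard Gaussian entries, let
\[
H(\sigma)=\sum_{p\ge2}\gamma_pN^{-(p-1)/2}\la G^{(p)},\sigma^{\otimes p}\ra,
\qquad
\mu_{H,y}(d\sigma)\propto e^{H(\sigma)+\la y,\sigma\ra}\mu_0(d\sigma),
\]
where $\mu_0$ is uniform on the sphere of radius $\sqrt N$. The Gibbs measure
is $\mu_H=\mu_{H,0}$, and $\bar m(y)$ denotes the mean of $\mu_{H,y}$.
Stochastic localization is the diffusion
\begin{equation}\label{eq:sl}
dy_t=\bar m(y_t)\,dt+dB_t,\qquad y_0=0,
\end{equation}
along which $y_t/t$ converges to a sample from $\mu_H$. Huang, Montanari and
Pham \cite{HMP} showed that it can be simulated in polynomial time, with
vanishing total variation error, provided
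\begin{equation}\label{eq:cond}
\xi''(q)<\frac1{(1-q)^2}\qquad\text{for all }q\in[0,1).
\end{equation}
We assume \eqref{eq:cond} throughout.

The difficulty is to estimate $\bar m(y_t)$, a vector of length of order
$\sqrt N$, with error $o(1)$. The estimator of \cite{HMP} is a critical point
of the Thouless--Anderson--Palmer (TAP) free energy plus an explicit
correction. Its analysis there describes $\mu_{H,y_t}$ in detail. The measure
is confined to a band using the Parisi formula. The disorder is conditioned on
the TAP point through the Kac--Rice formula. The band is then cut into slices,
whose weights and means are computed in the companion paper \cite{HMP2} by
Laplace transforms and truncated high moments.

Our proof avoids describing the measure. The trace of its covariance is
$\dv\bar m$, so the spherical constraint reads
\begin{equation}\label{eq:exact}
\dv\bar m(y)+\|\bar m(y)\|^2=N .
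\end{equation}
The gradient of this identity is a stationary Burgers equation, which says
that $\bar m(y_t)$ is a martingale. We use three observations.
\begin{enumerate}
\item If a gradient field $\hm$ has a controlled Jacobian and nearly solves
this equation, then $\bar m(y_t)-\hm(y_t)$ is controlled by its value at any
later time. At time $N^2$ the measure is almost a point mass, and one
integration by parts bounds the difference.
\item The TAP point, corrected by the gradient of a log-determinant, satisfies
\eqref{eq:exact} up to $N^{o(1)}$. This holds simultaneously at all points
where the TAP free energy is strongly concave. It follows from a union bound,
so we need not know the law of the disorder at the TAP point.
\item The error in \eqref{eq:exact} is smooth at scale $\sqrt N$. Its gradient
is therefore at most $N^{-1/2+o(1)}$, which is the accuracy we need.
\end{enumerate}
It remains to know that the TAP free energy is strongly concave along the
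path. We obtain this by completing a square in a deterministic model of the
Hamiltonian. Contiguity with the planted model, an input in \cite{HMP},
becomes a consequence of the mean estimate.

\subsection{Further background and related work}

Stochastic localization is due to Eldan \cite{Eld}, and its use as a sampler
for spin glasses to El Alaoui, Montanari and Sellke \cite{AMS22}. The
algorithm below is that of \cite{HMP}. So is the outer structure of
Section~\ref{sec:main-proof}: planting, Girsanov's theorem as in \cite{CCL},
and a log-concave final stage. Our bound on the discretization error follows
\cite{BDDD}. Huang, Mohanty, Rajaraman and Wu \cite{HMRW} built on \cite{HMP}
to analyze simulated annealing under \eqref{eq:cond}. The separate lower bound
in \cite{HMP}, for models violating \eqref{eq:cond}, is not treated here.

The work closest to our method concerns the Sherrington--Kirkpatrick model.
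Davies, Lee, Sandhu and Shi \cite{DLSS} and Lee, Sandhu and Shi \cite{LSS}
apply It\^o's formula to the TAP point, and \cite{LSS} stops it when local
concavity fails. The TAP analogue of the left side of \eqref{eq:exact} appears
there as a Jarzynski weight. These papers take a cavity estimate of the Gibbs
covariance as input, reach an error of order one, and remove it by rejection
sampling. See \cite{DHMR,HLY} for simulated annealing in that model. Our
backward argument needs no covariance estimate.

Several other ideas are borrowed. The backward estimate is the usual stability
bound for backward stochastic equations \cite{PP}. Anchoring an estimate at
infinite signal-to-noise ratio is familiar from \cite{DAM}. Log-determinants
describe free energy fluctuations in the quadratic model \cite{BL}. Uniform
control of Hessian spectra by a net appears in Subag \cite{Sub}. The
conditioning lemma is Bolthausen's technique \cite{Bol}, and our deterministic
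model is a relative of the tree expansions in \cite{BLM,JP}. Local concavity
near a message passing iterate was proved for quadratic Ising models by
Celentano \cite{Cel}. Lemma~\ref{lem:transfer} adapts a convexity argument of
Talagrand \cite[Section 2.2]{Tal03}.

\subsection{Notations}

We write $\la a,b\ra_N=\la a,b\ra/N$ and $\|a\|_N=\|a\|/\sqrt N$. For a matrix
or tensor, $\|\cdot\|$ is the supremum of the multilinear form over unit
vectors. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$.
The restriction of a form $A$ to a subspace $V$ is $A|_V$. Inverses of
restrictions are extended by zero on $V^\perp$. For a matrix $A$, the vector
$\nabla^3H[A]$ has entries $\sum_{j,k}A_{jk}\partial_{ijk}H$.

Constants $c,C>0$ do not depend on $N$, $t$ or the point considered. We write
$a=\tO(b)$ if $\|a\|\le C_\eps N^\eps b$ for every $\eps>0$. An event has
\emph{overwhelming probability} if it fails with probability $O(N^{-D})$ for
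every $D$. To a point $m$ we always associate the numbers
\[
q=\|m\|_N^2,\qquad s=1-q,\qquad \beta=s^2\xi''(q),\qquad \lambda=\frac{1+\beta}{s}.
\]
A prime denotes a derivative in $q$. By \eqref{eq:cond} and compactness there
is $\kappa>0$ such that $\beta\le1-\kappa$ for $q\in[0,1+\kappa]$. Finally,
$\xi_t(q)=\xi(q)+tq$.

\section{Main result}

\subsection{Mean estimation}

The TAP free energy is
\[
\cF(m;y)=H(m)+\la y,m\ra+\frac N2\big(\xi(1)-\xi(q)-s\xi'(q)+\log s\big).
\]
Given $y$ and $t$, the estimate $m^{\rm alg}(y,t)$ is computed in three steps.
\begin{enumerate}
\item Put $q_{-1}=q_0=0$ and $q_{k+1}=\xi_t'(q_k)/(1+\xi_t'(q_k))$. From
$m^{-1}=m^0=0$, run $K_{\rm AMP}$ steps of approximate message passing (AMP),
\begin{equation}\label{eq:amp}
m^{k+1}=(1-q_{k+1})\big(\nabla H(m^k)+y-(1-q_k)\xi''(q_{k-1})m^{k-1}\big).
\end{equation}
Call the result $m^{\rm AMP}$.
\item From $m^{\rm AMP}$, run $\lfloor K_{\rm GD}\log N\rfloor$ steps of
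$m\mapsto m+\eta\nabla\cF(m;y)$. Call the result $m^{\rm GD}$.
\item Return $m^{\rm GD}+\Delta(m^{\rm GD})$, where
\[
\Delta(m)=\tfrac12Q_\perp\nabla^3H(m)[Q_\perp],\qquad
Q_\perp=\big(\lambda_*I-\nabla^2H(m)|_{m^\perp}\big)^{-1},
\]
and $\lambda_*$ is the unique number above the spectrum of
$\nabla^2H(m)|_{m^\perp}$ for which $\Tr Q_\perp=Ns$.
\end{enumerate}
If $t=0$, or if some step is undefined, the output is $0$.

\begin{rmk}
In \cite{HMP} the last term of \eqref{eq:amp} is printed with $\xi''(q_k)$.
The state evolution invoked there \cite[Proposition 3.1]{AMS21} evaluates
$\xi''$ at the overlap of $m^k$ and $m^{k-1}$, which is $q_{k-1}$; see also
Lemma~\ref{lem:model}. We read the algorithm with this index corrected.
\end{rmk}

\subsection{Sampling}

Fix a horizon $T$ and a step size $\delta$ with $T/\delta$ an integer. Starting
from $y^0=0$, set
\[
y^{\ell+1}=y^\ell+\delta\,m^{\rm alg}(y^\ell,\ell\delta)+\sqrt\delta\,w^\ell,
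\qquad 0\le\ell<T/\delta,
\]
with independent $w^\ell\sim\mathcal N(0,I_N)$. Let $y$ be the last iterate.
For $\rho\in y^\perp$ put $u=\|\rho\|_N^2$ and
\[
\sigma_y(\rho)=\frac{y/\|y\|_N+\rho}{\sqrt{1+u}},\qquad
U_y(\rho)=H(\sigma_y(\rho))+\la y,\sigma_y(\rho)\ra
-\frac N2\log(1+u)-\frac{TN}2\varphi(u).
\]
Here $\varphi\ge0$ is a fixed $C^2$ function that vanishes on $[0,0.1]$ and
for which
\begin{equation}\label{eq:phi}
(1+u)^{-3/2}+\varphi'(u)\qquad\text{and}\qquad
(1-2u)(1+u)^{-5/2}+\varphi'(u)+2u\varphi''(u)
\end{equation}
both lie in $[0.1,C]$. For example, take $\varphi'(u)=10(1-0.1/u)_+^2$. Use the
Metropolis-adjusted Langevin algorithm (MALA) to draw $\rho$ from the density
proportional to $e^{U_y}$, and output $\sigma_y(\rho)$. Let $\mu^{\rm alg}$ be
the law of the output given $H$.

Let $\chi_{\nabla H}$ be the cost of evaluating $\nabla H$ from the couplings.
Let $\chi_{\text{log-conc}}$ be the cost for MALA to reach total variation
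error $1/N$ when the log-density has Hessian between $-CI$ and $-I$. This is
polynomial in $N$ \cite{DCWY}, and we run MALA for that long.

\begin{thm}\label{thm:main}
Assume \eqref{eq:cond}. There are constants $K_{\rm AMP},K_{\rm GD},\eta,T$,
depending only on $\xi$, with the following property. For
$N^{-4}\le\delta\le N^{-2}$ and any fixed $\eps>0$, with probability $1-o(1)$
over $H$,
\[
\TV(\mu^{\rm alg},\mu_H)\le N^{-1/2+\eps}.
\]
The same bound holds between the laws of $(y^\ell)_{\ell\le T/\delta}$ and
$(y_{\ell\delta})_{\ell\le T/\delta}$. The running time is at most
$C\delta^{-1}(N+\chi_{\nabla H})\log N+\chi_{\text{\rm log-conc}}$.
\end{thm}

Taking $\delta=N^{-4}$ gives \cite[Theorem 2.1]{HMP}.

\section{Preliminaries}

\subsection{Stochastic localization and the planted model}

Let $\QQ$ be the law of $H$ defined above, and $Z=\int e^Hd\mu_0$. Under the
\emph{planted law} $\PP$, we draw independently $x\sim\mu_0$,
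$\widetilde H\sim\QQ$ and a Brownian motion $B$, and set
\[
H=N\xi(\la x,\cdot\,\ra_N)+\widetilde H,\qquad y_t=tx+B_t .
\]
The following facts are standard consequences of Bayes' rule and the
innovation theorem \cite{AMS22,EM}. The law of $H$ under $\PP$ has density
$Z/\E_\QQ Z$ with respect to $\QQ$. Given
$\mathcal G_t=\sigma(H,(y_r)_{r\le t})$, the law of $x$ is $\mu_{H,y_t}$. In
particular $\bar m_t:=\bar m(y_t)=\E[x\mid\mathcal G_t]$ is a martingale.
Finally, $y_t$ solves \eqref{eq:sl} for a $\mathcal G_t$-Brownian motion.

We work under $\PP$ unless stated otherwise. We will also use
\[
H_t:=H+\la y_t,\cdot\,\ra=N\xi_t(\la x,\cdot\,\ra_N)+\widetilde H_t ,
\]
where $\widetilde H_t$ is independent of $x$, centered and Gaussian, with
covariance $N\xi_t(\la\cdot,\cdot\ra_N)$.

\subsection{Regularity and Gaussian estimates}

A union bound over nets of mesh $1/(2p)$ shows that the Gaussian tensors
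satisfy $\|G^{(p)}\|\le Cp\sqrt N$ for all $p$, with probability $1-e^{-cN}$.
Since $\gamma_p\le C2^{-p/2}$, on this event
\begin{equation}\label{eq:reg}
\|\nabla^kH(m)\|\le C_kN^{1-k/2}\qquad\text{for all }k\ge0,\ \|m\|_N\le1.1 .
\end{equation}
The part of $H$ of degree above $D$ obeys the same bounds, with constants
tending to $0$ as $D\to\infty$.

Let $W$ be an $n\times n$ GOE matrix with off-diagonal variance $1/n$, and let
$\mu_{\rm sc}$ be the semicircle law on $[-2,2]$. For each $\eps>0$ we have
$\|W\|\le2+\eps$ with probability $1-e^{-c_\eps n}$ \cite{DS}. For $1$-Lipschitz $f$,
\begin{equation}\label{eq:goe}
\PP\Big(\Big|\Tr f(W)-n\int f\,d\mu_{\rm sc}\Big|>u+C_\eps n^\eps\Big)\le2e^{-cu^2}.
\end{equation}
This combines concentration about the mean \cite{GZ} with eigenvalue rigidity
\cite{EYY}, which locates the mean. We also use the Hanson--Wright inequality
\cite{RV}: for $g\sim\mathcal N(0,I_d)$, with probability at least $1-2e^{-u}$,
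\begin{equation}\label{eq:hw}
|\la g,Ag\ra-\Tr A|\le C\|A\|(\sqrt{du}+u).
\end{equation}

\subsection{Conditioning lemma}

Fix $t>0$. In any basis $(v_i)$ that is orthonormal for $\la\cdot,\cdot\ra_N$,
\begin{equation}\label{eq:coef}
\widetilde H_t\Big(\sum_ia_iv_i\Big)
=\sqrt N\sum_{\alpha\ne0}\Big(\frac{\xi_t^{(|\alpha|)}(0)}{\alpha!}\Big)^{1/2}g_\alpha a^\alpha .
\end{equation}
The $g_\alpha$, indexed by multi-indices, are independent standard Gaussians.
They are linear in the couplings and $B_t$, so they are defined even if their
weight vanishes. A change of basis acts orthogonally on them.

Let $V\ni x$ be a subspace, and take a basis adapted to $V\oplus V^\perp$. The
\emph{order} of $g_\alpha$ is the degree of $a^\alpha$ in the variables of
$V^\perp$. We call the coefficients of order at most one the \emph{data} of
$V$. With $x$, they determine $\nabla H_t$ on $V$. For $m\in V$ and $k\ge2$,
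the tensor $\nabla^kH(m)|_{V^\perp}$ involves only coefficients of order $k$.
For fixed $V$ and $m$ it is centered Gaussian, and its entries
$(i_1,\dots,i_k)$ and $(j_1,\dots,j_k)$ have covariance
\begin{equation}\label{eq:cov}
N^{1-k}\xi^{(k)}(q)\sum_{\pi\in S_k}\prod_{l\le k}\mathbf 1\{i_l=j_{\pi(l)}\}.
\end{equation}
For $k=2$ it is $\sqrt{\xi''(q)n/N}\,W$, with $n=\dim V^\perp$.

\begin{lem}\label{lem:cond}
Let $V_0=\R x$, and let each $V_{j+1}\supseteq V_j$ be determined by $x$ and
the data of $V_0,\dots,V_j$. Given $x$ and the data of $V_0,\dots,V_j$, the
coefficients of order at least two relative to $V_j$ are independent standard
Gaussians, in any adapted basis determined by this information.
\end{lem}

\begin{proof}
Induct on $j$, using a basis adapted to both $V_j$ and $V_{j+1}$. Enlarging
the subspace can only lower the order of a coefficient. Hence the data of
$V_{j+1}$ reveal a conditionally deterministic subset of the remaining
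independent Gaussians, and the others keep their law.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main-proof}

The theorem rests on the following estimate, proved in Section~\ref{sec:mean}.
Let $m^{\rm tr}=m^{\rm alg}\mathbf 1\{\|m^{\rm alg}\|_N\le2\}$.

\begin{thm}\label{thm:mean}
For every sufficiently large $T$ there are $K_{\rm AMP},K_{\rm GD},\eta$ such
that, uniformly in $t\in[N^{-4},T]$, we have
$m^{\rm tr}(y_t,t)=m^{\rm alg}(y_t,t)$ with overwhelming probability, and
\[
\E\|m^{\rm tr}(y_t,t)-\bar m_t\|^2=\tO(N^{-1}).
\]
Moreover, $\E\|\bar m_{1/N}\|^2\le C$.
\end{thm}

We need two more lemmas, for the final stage and for the return to $\QQ$.

\begin{lem}\label{lem:mala}
For large $T$ and $y=y_T$, with probability $1-e^{-cN}$ we have
$-CI\preceq\nabla^2U_y\preceq-I$ everywhere. If $\nu$ is the image under
$\sigma_y$ of the law with density proportional to $e^{U_y}$, then
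$\E\TV(\nu,\mu_{H,y})\le e^{-cN}$.
\end{lem}

\begin{proof}
We have $\la y,\sigma_y(\rho)\ra=N\|y\|_N(1+u)^{-1/2}$, and
$|\|y\|_N-T|\le1$ with probability $1-e^{-cN}$. The Hessian of
$TN((1+u)^{-1/2}-\varphi(u)/2)$ has as eigenvalues $-T$ times the two
quantities in \eqref{eq:phi}. The rest of $U_y$ has Hessian bounded
independently of $T$, by \eqref{eq:reg} and the bounds $\|D\sigma_y\|\le1$ and
$\|D^2\sigma_y\|\le CN^{-1/2}$. This proves the first claim.

The map $\sigma_y$ parametrizes a hemisphere with Jacobian $(1+u)^{-N/2}$.
Thus the unnormalized density of $\nu$ equals that of $\mu_{H,y}$ on the cap
$\mathcal C=\{u\le0.1\}$, and is no larger elsewhere. Hence
$\TV(\nu,\mu_{H,y})\le\mu_{H,y}(\mathcal C^c)$, whose expectation is
$\PP(x\notin\mathcal C)$. This is exponentially small for $T>10$, because
$\la x,y\ra_N/\|y\|_N$ concentrates at $(1+1/T)^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:transfer}
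For every event $\mathcal A$ depending on $H$ and every $u>0$, we have
$\QQ(\mathcal A)\le C/u+e^u\PP(\mathcal A)$.
\end{lem}

\begin{proof}
The function $f=\log(Z/\E_\QQ Z)$ is convex in the couplings $G$. Put
$S=\int\sigma\sigma^\top d\mu_H$. Then
\[
\|\nabla f\|^2=N\iint\xi(\la\sigma,\sigma'\ra_N)\,d\mu_H\,d\mu_H\le\xi(1)\Tr S^2/N .
\]
Take $t=1/N$, so that $tS\preceq I$. Then
\[
\E[\la\bar m_t,Sy_t\ra\mid H]=\E[\la x,Sy_t\ra\mid H]=t\Tr S^2,\qquad
\E[\|Sy_t\|^2\mid H]=t^2\Tr S^3+t\Tr S^2\le2t\Tr S^2 .
\]
By Cauchy--Schwarz, $\Tr S^2/N\le2\E[\|\bar m_t\|^2\mid H]$. So
$\mathcal I:=\E_\PP\|\nabla f\|^2\le C$ by Theorem~\ref{thm:mean}.

The Gaussian transport and logarithmic Sobolev inequalities \cite{Tal96,Gro}
hold for countably many coordinates. Applied to the laws of $G$, they state
that $W_2^2(\PP,\QQ)\le2\,\mathrm{KL}(\PP\|\QQ)\le\mathcal I$. Couple
$G\sim\QQ$ and $G'\sim\PP$ accordingly. Convexity gives
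$f(G)\ge f(G')-\|\nabla f(G')\|\,\|G-G'\|$, and therefore
$\E_\QQ f\ge\E_\PP f-\mathcal I\ge-\mathcal I$. As
$\E_\QQ f_+\le\E_\QQ e^f=1$, we get $\QQ(f<-u)\le(1+\mathcal I)/u$. On
$\{f\ge-u\}$ we have $d\QQ\le e^ud\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First run the Euler scheme with $m^{\rm tr}$ in place of $m^{\rm alg}$,
interpolated in continuous time. Its drift is bounded. By Girsanov's theorem,
the relative entropy of the true path with respect to it, given $H$, has
expectation
\[
\frac12\sum_\ell\int_{\ell\delta}^{(\ell+1)\delta}
\E\|\bar m_t-m^{\rm tr}(y_{\ell\delta},\ell\delta)\|^2dt
\le\delta\sum_\ell\E\|\bar m_{(\ell+1)\delta}-\bar m_{\ell\delta}\|^2
+\delta N+\tO(N^{-1}).
\]
Here we used Theorem~\ref{thm:mean} for $\ell\ge1$, and the term $\delta N$
accounts for $\ell=0$. Martingale increments are orthogonal, so the sum on the
right is at most $N$. By Pinsker's inequality, the two path laws are at
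expected distance $\tO(N^{-1/2})$.

With overwhelming probability the truncation never acts along the true path.
So it acts along the Euler path with probability $\tO(N^{-1/2})$, and the same
bound holds for the scheme without truncation.

The final stage applies a Markov kernel to the endpoint, and
$\mu_H=\E[\mu_{H,y_T}\mid H]$. Lemma~\ref{lem:mala} now gives
$\E\TV(\mu^{\rm alg},\mu_H)=\tO(N^{-1/2})$. By Markov's inequality, the bounds
in the theorem fail with $\PP$-probability at most $N^{-\eps/2}$ for large
$N$. Lemma~\ref{lem:transfer} with $u=\frac\eps4\log N$ transfers this to $\QQ$.

Each Euler step takes $O(\log N)$ gradients and vector operations, and one
evaluation of $\Delta$. If $\xi$ is quadratic then $\Delta=0$. Otherwise
$\chi_{\nabla H}$ is at least of order $N^3$. Evaluating $\Delta$ then takes
contractions of the couplings, at the cost of a gradient up to a constant
factor, and $O(N^3)$ operations of linear algebra.
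\end{proof}

\section{Analysis of the mean estimator: proof of Theorem \ref{thm:mean}}\label{sec:mean}

\subsection{Statement of the technical results}

Differentiating the TAP free energy gives
\[
\nabla\cF=\nabla H(m)+y-\lambda m,\qquad
\Gamma(m):=-\nabla^2\cF=\lambda I+\frac{2\lambda'}Nmm^\top-\nabla^2H(m),
\]
where $\lambda'=s^{-2}-\xi''(q)+s\xi'''(q)>0$. At points with $s>0$ and
$\Gamma\succ0$, define
\[
Q=\Gamma^{-1},\qquad
L=-\frac12\log\big(s\det(s\Gamma)\big)+\frac N4\beta,\qquad
\hm=m+Q\nabla L .
\]
The TAP equation $y=\lambda m-\nabla H(m)$ has Jacobian $\Gamma$. It makes $y$
a local coordinate, with $\nabla_y=Q\nabla$. In this coordinate $m$ is the
gradient of the critical value of $\cF$. So $\hm=m+\nabla_yL$ is a gradient
too. Its defect in \eqref{eq:exact} is
\[
\cD=\tfrac12\big(\dv_y\hm+\|\hm\|^2-N\big).
\]

The next three propositions are proved in Sections \ref{sec:amp},
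\ref{sec:burgers} and \ref{sec:corr}. We write $m^{\rm AMP}_t$ and
$m^{\rm GD}_t$ for the points computed from the input $(y_t,t)$.

\begin{ppn}\label{ppn:amp}
For every $T$ there is $c_0\in(0,1)$ with the following property. For every
$\iota>0$ there is $K_{\rm AMP}$ such that, with probability $1-e^{-cN}$, the
path $(m_t^{\rm AMP})_{0\le t\le T}$ is continuous and satisfies at all times
\[
s\ge c_0,\qquad\|\nabla\cF(m_t^{\rm AMP};y_t)\|_N\le\iota,\qquad
\Gamma(m_t^{\rm AMP})\succeq c_0I .
\]
\end{ppn}

\begin{ppn}\label{ppn:burgers}
Fix $c_1>0$. With probability $1-e^{-cN}$, the Hamiltonian satisfies
\eqref{eq:reg} and, at every $m$ with $s>0$ and $\Gamma(m)\succeq c_1I$,
\begin{gather}
\|\nabla_y\cD\|=\tO(s^2N^{-1/2}),\label{eq:defect}\\
\|\nabla_y\hm-Q\|\le Cs^2,\qquad
\|\hm-m\|\le Cs\big(s\sqrt N+N^{-1/2}\big).\label{eq:crude}
\end{gather}
\end{ppn}

\begin{ppn}\label{ppn:corr}
Fix $c_1>0$ and $t\in(0,T]$, and let $m=m_t^{\rm GD}$. With overwhelming
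probability, if $m\ne0$, $s\ge c_1$ and $\Gamma(m)\succeq c_1I$, then
\[
\|\Delta(m)-Q\nabla L(m)\|=\tO(N^{-1/2}),\qquad\|Q\nabla L(m)\|\le C .
\]
\end{ppn}

\subsection{The TAP path}

Put $c_1=c_0/4$. Let $m_t$ be the continuous solution of
$\nabla\cF(m_t;y_t)=0$ with $m_0=0$. By the implicit function theorem it is
unique and $\mathcal G_t$-adapted as long as $\Gamma(m_t)\succ0$. Let $\tau$ be
the first time at which
\[
\Gamma(m_t)\not\succ c_1I,\qquad\text{or}\qquad
|\|y_t\|_N-t|\ge4\sqrt{1+t},\qquad\text{or}\qquad t=N^2 .
\]
Set $\tau=0$ if $H$ violates the conclusion of Proposition~\ref{ppn:burgers}.

Up to time $\tau$ we have $\lambda m_t=y_t+\nabla H(m_t)$ and
$0\le\lambda(1-\sqrt q)\le\lambda s\le2$. With \eqref{eq:reg} and $\lambda s\ge1$, this gives
\begin{equation}\label{eq:apriori}
\lambda=t+O(\sqrt{1+t}),\qquad s\asymp(1+t)^{-1},\qquad
\Gamma(m_t)\succeq(\lambda-C)I,
\end{equation}
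with constants depending only on $\xi$. In particular the path does not reach
the sphere, and it exists up to time $\tau$. Take $T$ so large that
$\lambda-C\ge t/2>1$ whenever $t\ge T$.

For $t\le T$, work on the event of Proposition~\ref{ppn:amp}. By
\eqref{eq:reg} there is $r>0$, independent of $\iota$, such that $s\ge c_0/2$
and $\frac{c_0}2I\preceq\Gamma\preceq CI$ within distance $3r\sqrt N$ of
$m_t^{\rm AMP}$. Choose $\iota=c_0r/2$. Then $\cF(\cdot\,;y_t)$ has exactly one
critical point in this ball, and it lies within $r\sqrt N$ of the center. This
point is continuous in $t$ and starts at $0$, so it is $m_t$. For $\eta=1/C$,
gradient ascent is a contraction on the ball of radius $2r\sqrt N$ about
$m_t$. Hence, for $K_{\rm GD}$ large,
\begin{equation}\label{eq:gd}
\|m_t^{\rm GD}-m_t\|\le N^{-10}.
\end{equation}
Finally, a maximal inequality on dyadic time intervals gives
$\|B_t\|_N\le3\sqrt{1+t}$ for all $t\le N^2$, with probability $1-e^{-cN}$.
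Altogether, $\PP(\tau<N^2)\le e^{-cN}$.

\subsection{The backward estimate}

Let $e_t=\bar m_t-\hm(m_t)$. We first bound it at the final time.

\begin{lem}\label{lem:terminal}
For $t=N^2$, we have $\E[\,t^2\|e_t\|^2\mathbf 1\{\tau=N^2\}]\le C/N$.
\end{lem}

\begin{proof}
Work on $\{\tau=N^2\}$. Write $m=m_t$, $z=x-m$, and
$\E_t=\E[\,\cdot\mid\mathcal G_t]$. Let $P_x$ be the projection onto
$x^\perp$. Integration by parts on the sphere gives
\[
\E_t\big[P_x(y_t+\nabla H(x))\big]=(1-1/N)\,\E_tx .
\]
The TAP equation and \eqref{eq:reg} give $y_t+\nabla H(x)=\lambda m+O(\|z\|)$.
Since $1-\la m,x\ra_N$ equals both $s-\la m,z\ra_N$ and $(s+\|z\|_N^2)/2$,
\[
P_xm=-z+(s-\la m,z\ra_N)\,m+\tfrac12(s+\|z\|_N^2)\,z .
\]
Substituting, and using $\lambda s=1+\beta$, we find
\[
\lambda\Big(I+\frac{mm^\top}N\Big)\E_tz
=\Big(\beta+\frac1N\Big)m+O\Big(\E_t\Big[\|z\|+\frac\lambda N\|z\|^3\Big]\Big).
\]
By \eqref{eq:apriori}, $\lambda\asymp N^2$ and $\beta=O(N^{-4})$. Also
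$\|z\|\le\|B_t\|/t+\|y_t/t-m\|\le\|B_t\|/t+CN^{-1/2}$, so
$\|z\|\mathbf 1\{\tau=N^2\}$ is $O(N^{-1/2})$ in $L^6$. The right side is thus
$O(N^{-1/2})$ in $L^2$, and so is $t\,\E_tz=t(\bar m_t-m)$. Finally,
$t\|\hm-m\|\le CN^{-1/2}$ by \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Since $\nabla_y\hm$ is symmetric, the $i$th coordinate of $\nabla_y\cD$ is
$\frac12\dv_y\nabla_y\hm_i+\la\hm,\nabla_y\hm_i\ra$. The process $y_t$ has
drift $\bar m_t=\hm+e_t$, and $\bar m_t$ is a martingale. So It\^o's formula
gives, up to time $\tau$,
\[
de_t=-(\nabla_y\hm)\,e_t\,dt-\nabla_y\cD\,dt+d(\text{martingale}).
\]
By \eqref{eq:crude} and \eqref{eq:apriori},
\[
\|\nabla_y\hm\|\le a(t):=(1+t)^{-1}+C(1+t)^{-3/2}.
\]
Let $w(t)=\exp\int_0^ta$, so that $w(t)\asymp1+t$. The norm is convex, and
therefore
\[
w(t)\|e_t\|+\int_0^tw(r)\,\|\nabla_y\cD(m_r)\|\,dr,
\]
stopped at $\tau$, is a submartingale. (Apply It\^o's formula to
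$(\|e_t\|^2+\eps)^{1/2}$ and let $\eps\to0$.) By \eqref{eq:defect} and
\eqref{eq:apriori}, the integral is at most
$\tO(N^{-1/2})\int_0^{N^2}(1+r)^{-1}dr=\tO(N^{-1/2})$. Optional stopping and
Jensen's inequality give
\begin{equation}\label{eq:backward}
\E\big[\|e_t\|^2\mathbf 1\{t<\tau\}\big]
\le C\,\E\big[(1+\tau)^2\|e_\tau\|^2\mathbf 1\{\tau>0\}\big]+\tO(N^{-1})
=\tO(N^{-1}).
\end{equation}
The last step uses Lemma~\ref{lem:terminal} on $\{\tau=N^2\}$. The remaining
event is exponentially unlikely, and $\|e_\tau\|\le C\sqrt N$ on it.

Now let $t\in[N^{-4},T]$. With probability $1-e^{-cN}$, the TAP equation gives
$\|m_t\|\ge c\|y_t\|\ge cN^{-3/2}$. So $m_t^{\rm GD}\ne0$ by \eqref{eq:gd}, and
Proposition~\ref{ppn:corr} applies. By \eqref{eq:crude}, $\hm$ is a
$C$-Lipschitz function of $m$ near $m_t$. Thus, with overwhelming probability,
\[
m^{\rm alg}(y_t,t)=\hm(m_t)+\tO(N^{-1/2}),\qquad\|\hm(m_t)-m_t\|\le C .
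\]
With \eqref{eq:backward}, this proves the first two claims.

For the last claim, recall that $\cF$ is strongly concave within $3r\sqrt N$
of $m_0^{\rm AMP}=0$. With probability $1-e^{-cN}$ we have $\|y_t\|\le3$ for
all $t\le1/N$. Then $m_t$ stays in that ball, and $\|m_{1/N}\|\le C$. Hence
$\|\bar m_{1/N}\|\le C+\|e_{1/N}\|$ with overwhelming probability, and
\eqref{eq:backward} finishes the proof.
\end{proof}

\section{AMP and local concavity: proof of Proposition \ref{ppn:amp}}\label{sec:amp}

We begin with two reductions. We will see that all AMP iterates stay in the
unit ball for $\|\cdot\|_N$. There, by \eqref{eq:reg}, a fixed number of AMP
steps is Lipschitz in $(y,t)$. So it suffices to treat one $t\in(0,T]$ with
uniform constants, and take a union bound over a grid of mesh $1/N$. Next,
truncating $H$ and $\xi$ at a large degree $D$ changes these iterates, and the
gradient and Hessian at them, by arbitrarily little. The constants $c_0$ and
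$K_{\rm AMP}$ found below do not depend on $D$. So we may assume that $\xi$ has
degree at most $D$.

\subsection{A deterministic model}

Define increasing finite sets by $\mathbb T_0=\{\circ\}$ and
\[
\mathbb T_{j+1}=\{\circ\}\cup\{[\alpha]:\alpha\text{ is a multi-index supported
in }\mathbb T_j,\ 0\le|\alpha|<D\},
\]
where each $[\alpha]$ is a formal symbol. These are rooted trees. Let
$\cH=\ell^2(\bigcup_j\mathbb T_j)$ and $\cH_j=\R^{\mathbb T_j}$, and write $e$
for the basis vector $e_\circ$. For $a\in\cH$ put
\[
\Phi(a)=\sum_\alpha\Big(\frac{\xi_t^{(|\alpha|+1)}(0)}{\alpha!}\Big)^{1/2}a^\alpha e_{[\alpha]},
\qquad h(a)=\xi_t(\la e,a\ra)+\la a,\Phi(a)\ra .
\]
Then $\nabla h(\cH_j)\subseteq\cH_{j+1}$, and the multinomial theorem gives
\begin{equation}\label{eq:kernel}
\la\Phi(a),\Phi(b)\ra=\xi_t'(\la a,b\ra),\qquad\la\Phi(a),e\ra=0 .
\end{equation}
In particular each derivative of $h$ is bounded on the unit ball, uniformly in
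$D$ and $t\le T$.

\begin{lem}\label{lem:embed}
Fix $n$ and $\eps>0$. There are subspaces $V_0\subset\dots\subset V_n$ as in
Lemma~\ref{lem:cond}, with $\nabla H_t(V_j)\subseteq V_{j+1}$, and an isometry
$\mathsf i:\cH_n\to(V_n,\|\cdot\|_N)$ with $\mathsf ie=x$ and
$\mathsf i\cH_j=V_j$. With probability $1-e^{-cN}$, the coefficients of the
polynomials $N^{-1}H_t\circ\mathsf i$ and $h|_{\cH_n}$ differ by at most $\eps$.
\end{lem}

\begin{proof}
Put $v_\circ=x$. Suppose that an orthonormal basis $(v_b)_{b\in\mathbb T_j}$ of
$V_j$ has been built, and let $[\alpha]\in\mathbb T_{j+1}$. In \eqref{eq:coef},
the $g$-coefficients of $a^\alpha$ times one variable from $V_j^\perp$ form a
vector $g^\alpha\in V_j^\perp$.

If $[\alpha]\in\mathbb T_j$, then $g^\alpha=0$ by the earlier steps of the
construction. For the other $\alpha$, either $j=0$ or these coefficients have
order at least two relative to $V_{j-1}$. By Lemma~\ref{lem:cond}, the
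corresponding $g^\alpha$ are independent standard Gaussian vectors in
$V_j^\perp$. Orthonormalize them to define the new vectors $v_{[\alpha]}$, and
so $V_{j+1}$. As $V_{j+1}$ contains every $g^\alpha$, it contains
$\nabla H_t(V_j)$. Set $\mathsf ie_b=v_b$.

Boundedly many Gaussian vectors are nearly orthogonal and have length close to
$\sqrt N$. So for $b\in\mathbb T_{j+1}\setminus\mathbb T_j$ and $\alpha$
supported in $\mathbb T_j$, the $g$-coefficient of $a^\alpha a_b$, divided by
$\sqrt N$, is close to $\mathbf 1\{b=[\alpha]\}$. Every other monomial on
$\cH_n$ involves only $a_\circ$, or has degree at least two in its latest
generation of variables. Its $g$-coefficient is standard Gaussian by
Lemma~\ref{lem:cond}, and is negligible after division by $\sqrt N$. Each of
these finitely many approximations holds to any fixed accuracy with
probability $1-e^{-cN}$. The surviving terms of $N^{-1}\widetilde H_t$ are
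those of $\la a,\Phi(a)\ra$.
\end{proof}

Let $a^k\in\cH_k$ be the iterates \eqref{eq:amp} with $\nabla h$ in place of
$\nabla H+y$. At a point $a$, use $q=\|a\|^2$ to define $s,\beta,\lambda$, and
put $\Gamma_h(a)=\lambda I+2\lambda'aa^\top-\nabla^2h(a)$.

\begin{lem}\label{lem:model}
Uniformly in $D$ and $t\le T$, we have $\|a^k\|^2\le1-c$, and $a^k$ converges
geometrically to a point $a$ with $\nabla h(a)=\lambda a$ and
$\Gamma_h(a)\succeq cI$.
\end{lem}

\begin{proof}
We claim that, for $k\ge1$ and $j\le k$,
\[
a^k=q_ke+(1-q_k)\Phi(a^{k-1}),\qquad\la a^k,e\ra=q_k,\qquad\la a^j,a^k\ra=q_j .
\]
We have $\nabla h(a)=\xi_t'(\la e,a\ra)e+\Phi(a)+D\Phi(a)^*a$, and
$(1-q_{k+1})\xi_t'(q_k)=q_{k+1}$. This gives the case $k=1$. If the claim holds
up to $k$, then $\la a^k,\Phi(\cdot)\ra=(1-q_k)\xi_t'(\la a^{k-1},\cdot\,\ra)$
by \eqref{eq:kernel}. Hence
\[
D\Phi(a^k)^*a^k=(1-q_k)\xi''(q_{k-1})a^{k-1},
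\]
which cancels the last term of \eqref{eq:amp}. This gives the formula for
$a^{k+1}$. For $1\le j\le k+1$, we then get
$\la a^j,a^{k+1}\ra=q_jq_{k+1}+(1-q_j)(1-q_{k+1})\xi_t'(q_{j-1})=q_j$.

The map $F=\xi_t'/(1+\xi_t')$ is nondecreasing and at most $1-c$ on $[0,1]$. So
$q_k$ is nondecreasing and at most $1-c$. On $[q_{k-1},q_k]$ we have
$F(q)\ge q$, and thus $F'=\xi''(q)(1-F)^2\le1-\kappa$. Therefore $q_k$
converges geometrically. So does $a^k$, because $\|a^k-a^j\|^2=q_k-q_j$. The
limit satisfies
\[
a=qe+s\Phi(a),\qquad\la a,e\ra=\|a\|^2=q,\qquad
\nabla h(a)=a/s+s\xi''(q)a=\lambda a .
\]

Now fix $v\in\cH$. Put $v_e=\la e,v\ra$, $v_a=\la a,v\ra$ and $J=D\Phi(a)$,
and evaluate all derivatives of $\xi$ at $q$. Differentiating
\eqref{eq:kernel} and $\la a,\Phi(\cdot)\ra=s\xi_t'(\la a,\cdot\,\ra)$ gives
\begin{gather*}
\|Jv\|^2=\xi''\|v\|^2+\xi'''v_a^2,\qquad\la Jv,e\ra=0,\qquad\la Jv,a\ra=s\xi''v_a,\\
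\la v,\nabla^2h(a)v\ra=\xi''v_e^2+2\la v,Jv\ra+s\xi'''v_a^2 .
\end{gather*}
With $z=v-sJv$, we can therefore complete the square:
\begin{equation}\label{eq:square}
s^2\la v,\Gamma_hv\ra=s\|z\|^2+2(1-\beta)v_a^2-\beta v_e^2 .
\end{equation}
Since $\|e-a\|^2=s$, we have
$s\|z\|^2\ge\la z,e-a\ra^2=(v_e-(1-\beta)v_a)^2$. Inserting this,
\[
s^2\la v,\Gamma_hv\ra\ge(1-\beta)\big((v_e-v_a)^2+v_a^2\big).
\]
So $v_e^2$ and $v_a^2$ are at most $C\la v,\Gamma_hv\ra$. By
\eqref{eq:square}, so is $\|z\|^2$. Finally,
$\|z\|\ge\|v\|-s\|Jv\|\ge(1-\sqrt\beta)\|v\|-C|v_a|$, and hence
$\|v\|^2\le C\la v,\Gamma_hv\ra$.
\end{proof}

\subsection{Return to finite dimension}

By Lemma~\ref{lem:model}, choose $K=K_{\rm AMP}$ so that
$\|\nabla h(a^K)-\lambda a^K\|\le\iota/2$ and $\Gamma_h(a^K)\succeq cI$, with
$c$ independent of $\iota$. Apply Lemma~\ref{lem:embed} with $n=K+\ell$, where
$\ell$ is a large constant and $\eps$ is small.

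The true iterates satisfy $m^k\in V_k$. Thus $\mathsf i^{-1}m^k$ follows the
AMP recursion for $N^{-1}H_t\circ\mathsf i$, and is as close as we wish to
$a^k$ for $k\le K$. This gives the bounds on $s$ and $\nabla\cF$. For
$\Gamma=\Gamma(m^K)$, it also gives $\Gamma|_{V_n}\succeq cI$.

By Lemma~\ref{lem:cond}, $\nabla^2H(m^K)|_{V_K^\perp}$ is conditionally a
scaled GOE matrix. Since
$\lambda-2\sqrt{\xi''(q)}=(1-\sqrt\beta)^2/s\ge c$, we get
$\Gamma|_{V_K^\perp}\succeq cI$ with probability $1-e^{-cN}$, after decreasing $c$.

It remains to combine these two bounds. Differentiating the inclusion
$\nabla H_t(V_j)\subseteq V_{j+1}$ at $m^K$ shows that
$\Gamma V_j\subseteq V_{j+1}$ for $K\le j<n$. Let $v$ be a unit vector. For
some such $j$, the component of $v$ in $V_{j+1}\cap V_j^\perp$ has norm at most
$\ell^{-1/2}$. The rest of $v$ is $v'+v''$, with $v'\in V_j\subseteq V_n$ and
$v''\in V_{j+1}^\perp\subseteq V_K^\perp$. As $\la\Gamma v',v''\ra=0$,
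\[
\la v,\Gamma v\ra\ge c(1-1/\ell)-C\ell^{-1/2}\ge c/2
\]
for large $\ell$. This proves Proposition~\ref{ppn:amp}. \qed

\section{The approximate Burgers equation: proof of Proposition \ref{ppn:burgers}}\label{sec:burgers}

We assume \eqref{eq:reg} throughout this section.

\subsection{Smoothness}

Call a scalar, vector or matrix function $\phi$ of $m$ \emph{tame} if
$\|\nabla^k\phi\|\le C_kN^{-k/2}$ for all $k\ge0$. Examples are $m/\sqrt N$,
$\nabla^2H$, and smooth functions of $q$. Sums and products of tame functions
are tame, as is $\sqrt N\nabla\phi$. For a tame matrix $M$, so is
$N^{-1}\Tr M$. If also $M\succeq cI$, so are $M^{-1}$ and $N^{-1}\log\det M$.

Since $s$ becomes as small as $N^{-2}$ along the path, we extend everything
slightly beyond the sphere. Fix a small constant $s_0>0$, such that in
particular $\Gamma\succ I$ for $0<s\le2s_0$. For $0<\omega<s_0$, let
\[
\cU_\omega=\{m:\omega-s_0<s\le0\}\cup\{m:s>0,\ \Gamma(m)\succ\omega I\}.
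\]
This set contains the $c\sqrt N$-neighborhood of $\cU_{2\omega}$. From now on,
constants may depend on $\omega$. Put
\[
M_0=(1+\beta)I-s\nabla^2H,\qquad\tQ=Q/s,\qquad X=\Tr\tQ-N .
\]
Where $s\ge s_0$, set $M=s\Gamma$. Where $|s|\le2s_0$, set $M=M_0=I+O(s)$.
Either choice may be used on the overlap. In the second case,
$s\Gamma=M+(b_0/s)mm^\top/N$ with $b_0=2s^2\lambda'=2+O(s^2)$. With
$d=s+b_0\la m,M^{-1}m\ra_N\ge1$, the rank-one update formulas read
\[
\tQ=M^{-1}-\frac{b_0}{Nd}M^{-1}mm^\top M^{-1},\qquad
\tQ m=\frac sdM^{-1}m,\qquad s\det(s\Gamma)=d\det M .
\]
We conclude that $\tQ$, $\tQ m/(s\sqrt N)$, $X/N$ and $L/N$ extend to tame
functions on $\cU_\omega$. Moreover, near each point of $\cU_\omega$,
\begin{equation}\label{eq:local}
M=M_0+b(q)\frac{mm^\top}N\succeq cI,\qquad
\operatorname{rank}(\tQ-M^{-1})\le1,\qquad
L=-\frac12\log\det M+\frac N4\beta+\text{tame},
\end{equation}
where $b$ is smooth.

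This already proves \eqref{eq:crude}. Since $\nabla_ys=-2Qm/N$, the operator
$\nabla_y$ maps $s^j$ times a tame function to $s^{j+1}N^{-1/2}$ times a tame
function. Applying it twice to $L$ gives the first bound. For the second, note
that \eqref{eq:reg} gives
\begin{equation}\label{eq:nuclear}
\|\nabla^3H[A]\|\le CN^{-1/2}\|A\|_* .
\end{equation}
Differentiating \eqref{eq:local}, and using \eqref{eq:nuclear} to replace
$sM^{-1}$ by $Q$, we get
\begin{equation}\label{eq:gradL}
\nabla L=\tfrac12\nabla^3H[Q]+b_1m+O(N^{-1/2}),
\end{equation}
with a bounded scalar $b_1$. Now multiply by $Q$, and use $\|Q\|\le Cs$ and
$\|Qm\|\le Cs^2\sqrt N$.

The following Landau--Kolmogorov inequality turns bounds on values into bounds
on derivatives.

\begin{lem}\label{lem:interp}
Let $\phi/N$ be a tame scalar function on $\cU_\omega$. Let
$m\in\cU_{2\omega}$, $\|v\|=1$ and $\theta\ge1$. If $|\phi|\le\theta$ on
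$\cU_\omega\cap(m+\R v)$, then $\la v,\nabla\phi(m)\ra=\tO(\theta N^{-1/2})$.
\end{lem}

\begin{proof}
Fix $\eps>0$ and an integer $k\ge1/\eps$. The function
$r\mapsto\phi(m+rN^{1/2-\eps}v)$ on $[-1,1]$ has $k$th derivative at most
$C_kN^{1-k\eps}\le C_k$. Its Taylor polynomial of degree $k-1$ is thus bounded
by $\theta+C_k$ on $[-1,1]$. All norms on such polynomials are equivalent, so
its linear coefficient is $O(\theta)$.
\end{proof}

Each use of this lemma, and each passage from a net to all points, costs a
factor $2$ in $\omega$. As $\omega$ is arbitrary, we do not track this.

\subsection{Uniform estimates}

Given a subspace $V\ni x,m$, put $R=(M_0|_{V^\perp})^{-1}$. On $\cU_\omega$ we
have $M_0|_{V^\perp}=M|_{V^\perp}$. So $R$ has bounded norm, and differs from
$M^{-1}$ and from $\tQ$ by matrices of rank $O(\dim V)$.

\begin{lem}\label{lem:trace}
Let $V\ni x,m$, with $\dim V\le C\log N$. Suppose that $V$ and $m$ are fixed
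given $x$, or are determined as in Lemma~\ref{lem:cond}. Outside an event of
probability $Ce^{-cu^2}$, if \eqref{eq:reg} holds and $m\in\cU_\omega$, then
\[
|X|+|L|+\Big|\Tr R^2-\frac N{1-\beta}\Big|\le u+\tO(1).
\]
\end{lem}

\begin{proof}
The block $M_0|_{V^\perp}$ has the law of $(1+\beta)I-\sqrt{\beta n/N}\,W$,
where $n=N-\dim V$. By \eqref{eq:local} and interlacing, passing to this block
changes $X$ and $L$ by $O(\dim V)$. Replacing $n/N$ by $1$ has the same cost.
Apply \eqref{eq:goe} to Lipschitz extensions of $1/z$, $1/z^2$ and $\log z$
from an interval $[c,C]$. For $z=1+\beta-\sqrt\beta\,w$ with
$w\sim\mu_{\rm sc}$ and $\beta<1$, their expectations are $1$, $1/(1-\beta)$
and $\beta/2$.
\end{proof}

Take an $N^{-2}$-net of the ball $\{s\ge-s_0\}$, with $e^{O(N\log N)}$ points.
At each net point take $V=\operatorname{span}(x,m)$. Lemma~\ref{lem:trace} with
$u=\sqrt N\log N$ gives, at all net points in $\cU_\omega$,
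\begin{equation}\label{eq:unif}
X,\quad L,\quad\Tr R^2-\frac N{1-\beta}\ =\ \tO(\sqrt N).
\end{equation}
The functions $X$ and $L$ are $C\sqrt N$-Lipschitz, so their bounds extend to
all of $\cU_\omega$. By Lemma~\ref{lem:interp},
\begin{equation}\label{eq:gradunif}
\|\nabla X\|+\|\nabla L\|=\tO(1)\qquad\text{on }\cU_\omega .
\end{equation}

At a net point, let $A^{(k)}=\nabla^kH(m)|_{V^\perp}$. The tensors $A^{(3)}$ and
$A^{(4)}$ are independent of $R$. Condition on $R$, and suppose $\|R\|\le C$.
We claim that, except with probability $Ce^{-N\log^2N}$,
\begin{equation}\label{eq:tensors}
\begin{aligned}
\la A^{(4)},R^2\otimes R\ra&=O(\log N),\\
\la A^{(3)},(R^2\otimes R\otimes R)A^{(3)}\ra
&=\frac{\xi'''(q)}{N^2}\Tr R^2\,(\Tr R)^2+O(\log N).
\end{aligned}
\end{equation}
By \eqref{eq:cov}, the first quantity is centered Gaussian with variance
$O(1/N)$. The second is a quadratic form of norm $O(N^{-2})$ in at most $N^3$
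standard Gaussians, so \eqref{eq:hw} bounds its fluctuations. In its mean, the
identity permutation in \eqref{eq:cov} gives the displayed term. The other
five give at most two traces each, and so contribute $O(1)$. This proves the
claim. Hence \eqref{eq:unif}--\eqref{eq:tensors} hold together, at all net
points in $\cU_\omega$, with probability $1-e^{-cN}$.

\subsection{The cancellation}

We have $\Tr Q=sX+N-\|m\|^2$. Since $Q$ is a Hessian in $y$, it follows that
$\dv_yQ=\nabla_y\Tr Q=Q\nabla(sX)-2Qm$. Expand the definition of $\cD$. The
terms $\pm2\la m,Q\nabla L\ra$ cancel, leaving
\begin{equation}\label{eq:D}
\frac{2\cD}s=X+s\Tr(\tQ^2\nabla^2L)+\la\nabla L,\tQ\nabla(sX)\ra+s\|\tQ\nabla L\|^2 .
\end{equation}
The right side is $N$ times a tame function on $\cU_\omega$. Its last two terms
are $\tO(1)$, by \eqref{eq:unif} and \eqref{eq:gradunif}. We show that at each
net point the first two cancel up to $\tO(1)$.

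As $\|\nabla^2L\|\le C$, we may replace $\tQ^2$ by $R^2$ at cost $O(1)$. For
coordinates $i,j$ in $V^\perp$, we have $\partial_iq=0$ and
$\partial_{ij}q=2\delta_{ij}/N$. So \eqref{eq:local} gives
\[
\partial_{ij}L=-\tfrac12\Tr(R\,\partial_{ij}M)
+\tfrac12\Tr(R\,\partial_iM\,R\,\partial_jM)+\tfrac12\beta'\delta_{ij},
\]
up to a matrix of norm $O(1/N)$. This error comes from the tame term and from
replacing $M^{-1}$ by $R$. After restriction to $V^\perp$,
\[
\partial_iM=-sA^{(3)}_i,\qquad
\partial_{ij}M=\frac{2\delta_{ij}}N\big(\beta'I+A^{(2)}\big)-sA^{(4)}_{ij}
+\frac bN(e_ie_j^\top+e_je_i^\top).
\]
The last term again contributes a matrix of norm $O(1/N)$ to $\nabla^2L$.

Put $r=\Tr R/N=1+(X+O(1))/N$. Since $sA^{(2)}=(1+\beta)I-R^{-1}$ on $V^\perp$,
we have $s\Tr(RA^{(2)})/N=(1+\beta)r-1+O(1/N)$. Using \eqref{eq:tensors}, and
then $s\beta'=-2\beta+s^3\xi'''$, we obtain
\begin{align*}
s\Tr(\tQ^2\nabla^2L)
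&=\Tr R^2\Big[1-(1+\beta)r-s\beta'\Big(r-\frac12\Big)+\frac{s^3\xi'''}2r^2\Big]+O(\log N)\\
&=\Tr R^2\Big[-(1-\beta)(r-1)+\frac{s^3\xi'''}2(r-1)^2\Big]+O(\log N).
\end{align*}
By \eqref{eq:unif}, this equals $-X+\tO(1)$.

Thus $\cD/s=\tO(1)$ on the net, and hence on $\cU_\omega$.
Lemma~\ref{lem:interp} gives $\|\nabla(\cD/s)\|=\tO(N^{-1/2})$. Therefore
\[
\nabla_y\cD=sQ\nabla(\cD/s)-\frac2N\,\frac{\cD}s\,Qm=\tO(s^2N^{-1/2}).
\]
This is \eqref{eq:defect}, and Proposition~\ref{ppn:burgers} is proved. \qed

\section{Identifying the correction: proof of Proposition \ref{ppn:corr}}\label{sec:corr}

Let $V$ be spanned by $x$ and the gradients of $H_t$ evaluated during AMP and
gradient ascent. It contains every iterate, has dimension $O(\log N)$, and is
built one vector at a time as in Lemma~\ref{lem:cond}. Condition on its data,
which determine $m=m_t^{\rm GD}$. Assume \eqref{eq:reg} and the hypotheses on
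$m$, and take $\omega$ small compared with $c_1$.

An $N^{-2}$-net of $V\cap\{s\ge-s_0\}$ has only $e^{O(\log^2N)}$ points. Apply
Lemma~\ref{lem:trace} on it with $u=\log^2N$. With overwhelming probability,
$X$ and $L$ are $\tO(1)$ on $V\cap\cU_\omega$. By Lemma~\ref{lem:interp}, the
projection of $\nabla L(m)$ onto $V$ is then $\tO(N^{-1/2})$.

Let $A=\nabla^2H(m)|_{m^\perp}$, so that
$\lambda I-A=\Gamma|_{m^\perp}\succeq c_1I$. Then
$\Tr(\lambda I-A)^{-1}=\Tr Q+O(1)=Ns+\tO(1)$. This trace has derivative at
most $-cN$ as $\lambda$ varies in a fixed neighborhood. Hence
$\lambda_*=\lambda+\tO(1/N)$, and
\begin{equation}\label{eq:close}
\|Q_\perp-Q\|_*+\|sR-Q\|_*=\tO(1).
\end{equation}
By \eqref{eq:nuclear}, we may therefore replace $Q$ in \eqref{eq:gradL} by
$Q_\perp$ or by $sR$, at cost $\tO(N^{-1/2})$. With the first choice, multiply
by $Q_\perp$, which annihilates $m$. With the second, project onto $V^\perp$
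and recall that the component in $V$ is small. The results are
\[
Q_\perp\nabla L=\Delta(m)+\tO(N^{-1/2}),\qquad
\nabla L=g+\tO(N^{-1/2}),\qquad
g:=\frac s2\big(\nabla^3H(m)|_{V^\perp}\big)[R].
\]
Now condition also on the coefficients of order two. They determine $Q$,
$Q_\perp$ and $R$. By Lemma~\ref{lem:cond} and \eqref{eq:cov}, $g$ is then
centered Gaussian, with covariance at most $CN^{-2}\|R\|_F^2I\preceq(C/N)I$.
So, with overwhelming probability, $\|g\|\le C$ and
\[
\|(Q-Q_\perp)g\|\le CN^{-1/2}\log N\,\|Q-Q_\perp\|_F=\tO(N^{-1/2}),
\]
by \eqref{eq:close}. It follows that
$Q\nabla L=Q_\perp\nabla L+\tO(N^{-1/2})=\Delta(m)+\tO(N^{-1/2})$ and
$\|Q\nabla L\|\le C$. \qed

\end{document}
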